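# A short proof of Alon–Tarsi extendability for K₄-minor-free and sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Choi, Park and Zhu characterized the triples of vertices for which a $K_4$-minor-free graph is $(2,2,2)$-AT extendable. They proved companion theorems for pairs of vertices and for graphs of maximum average degree less than $14/5$. We give one short proof of all three theorems. Differentiating twice in characteristic 3 reduces the problem to a statement about linear forms, which follows by looking at two vertices of degree at most 2. The proof applies to a larger class of graphs.

## 1. Introduction

Graphs are finite and simple. A *coloring* is a proper 3-coloring with colors in the field $\mathbb F_3$, unless other lists are specified.

For an orientation $D$ of a graph $G$, let $\operatorname{diff}(D)$ be the number of spanning Eulerian subdigraphs with an even number of arcs minus the number with an odd number of arcs. The graph $G$ is *$f$-AT* if it has an orientation $D$ with $\operatorname{diff}(D)\neq0$ and $d_D^+(v)<f(v)$ for all $v$. Alon and Tarsi [1] proved that every $f$-AT graph is $f$-choosable.

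For a sequence $X$ of vertices, put
$$f_X(v)=3-(\text{number of occurrences of } v \text{ in } X).$$
Let $x,y,z$ be distinct. The graph $G$ is *$(2,2,2)$-AT extendable* with respect to $(x,y,z)$ if it is $f_{(x,y,z)}$-AT. With respect to $(x,y)$, it is *$(2,2)$-AT extendable* if it is $f_{(x,y)}$-AT, and *$(2,1)$-AT extendable* if it is $f_{(x,y,y)}$-AT.

By a *triple* we mean a sequence $X=(x,y,z)$ of vertices that are not all equal. We use the following terms from [2].

* $X$ is *connected by a chain of diamonds* if its vertices all occur in a sequence $u_0,\dots,u_n$ (repetitions allowed) in which any two consecutive terms have two adjacent common neighbors.
* $X$ is *feasible* if it is not connected by a chain of diamonds and some coloring uses at most two colors on it.
* $X$ is *non-blocked* if some coloring uses at most two colors on it and some coloring uses at least two.

### Known results

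Hutchinson [6] studied list extendability for pairs of vertices in outerplanar graphs. Gordinowicz and Twardowski [5] proved Alon–Tarsi versions of her results. Cho, Choi, Park and Zhu [2, Theorems 1.8, 1.5 and 1.12] proved the following, where $x,y,z$ are distinct vertices of $G$.

**Theorem A.** *If $G$ is $K_4$-minor-free and $(x,y,z)$ is feasible, then $G$ is $(2,2,2)$-AT extendable with respect to $(x,y,z)$.*

**Theorem B.** *If $G$ is $K_4$-minor-free, then it is $(2,2)$-AT extendable with respect to $(x,y)$. If $x,y$ are not connected by a chain of diamonds, then it is also $(2,1)$-AT extendable with respect to $(x,y)$.*

**Theorem C.** *If $G$ has maximum average degree less than $14/5$ and $(x,y,z)$ is non-blocked, then $G$ is $(2,2,2)$-AT extendable with respect to $(x,y,z)$.*

The only complete proofs I know are those in [2]. There, a structural lemma locates special vertices of degree 2. Theorems B and A are then proved by separate inductions, with cases according to the positions of $x,y,z$ near such a vertex. Theorem C needs Theorem A, the degree-AT theorem, and an enumeration of small graphs with explicit orientations.

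### What is new

Call a graph *thin* if every subgraph $H$ with at least two vertices has at least two vertices of degree at most 2 in $H$. Thin graphs are 2-degenerate, so they have colorings. The graphs in Theorems A–C are thin (Lemma 5).

**Theorem 1.** *For a triple $X$ in a thin graph $G$, the following are equivalent.*

1. *$G$ is $f_X$-AT.*
2. *$G$ is $f_X$-choosable.*
3. *$X$ is non-blocked.*
4. *Some coloring uses exactly two colors on $X$.*

Theorem 1 and its proof are the contribution of this note. The main implication, from 4 to 1, follows from the two lemmas of Section 2. It constructs no orientation and has no cases depending on the positions of $x,y,z$. Theorems A–C are deduced in Section 4.

No result of [2] is used. Besides the Alon–Tarsi theorem, we quote only two classical facts: the coefficient identity from [1], and Dirac's theorem [3] that a graph of minimum degree at least 3 contains a subdivision of $K_4$.

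Two ingredients have precedents. Dvořák, Norin and Postle [4] studied the graph polynomial of a $d$-degenerate graph modulo a prime $d+1$, and their argument already gives the first assertion of Theorem B. The recoloring argument in Lemma 4 is a form of the theorem of Las Vergnas and Meyniel [7] on Kempe changes in degenerate graphs. We prove what we need of both.

## 2. The algebraic argument

Regard the vertices of $G=(V,E)$ as variables, order them arbitrarily, and let
$$P_G=\prod_{uv\in E,\ u<v}(u-v).$$
Every monomial in the expansion of $P_G$ equals $\prod_v v^{d_D^+(v)}$ for some orientation $D$. Its coefficient over $\mathbb Z$ is $\pm\operatorname{diff}(D)$ [1].

From now on we compute in the ring
$$R=\mathbb F_3[V]\big/(v^3:v\in V).$$
The monomials with all exponents at most 2 form a basis of $R$. If $xyzP_G\ne0$ in $R$, then $P_G$ has a monomial with nonzero coefficient in which each $v$ has exponent less than $f_{(x,y,z)}(v)$. The same reasoning applies to $xyP_G$. Hence
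$$xyzP_G\neq0\ \Rightarrow\ G\text{ is }f_{(x,y,z)}\text{-AT},\qquad xyP_G\neq0\ \Rightarrow\ G\text{ is }f_{(x,y)}\text{-AT}.\tag{1}$$

For a fixed vertex $v$, every element of $R$ is uniquely $r_0+r_1v+r_2v^2$, where the $r_i$ do not involve $v$. We call $r_i$ the *coefficient of $v^i$*. We have
$$P_G=\pm P_{G-v}\prod_{u\in N(v)}(v-u).\tag{2}$$
So if $v$ has degree $d\le2$, the coefficient of $v^d$ in $P_G$ is $\pm P_{G-v}$. By induction,
$$P_G\ne0\quad\text{for every 2-degenerate graph }G.\tag{3}$$

**Lemma 2.** *Let $x,y,z$ be vertices of any graph $G$, not necessarily distinct. If $P_G\neq0$, then $xyP_G\neq0$. If $(x+y+z)P_G\neq0$, then $xyzP_G\neq0$.*

*Proof.* Let $\partial=\sum_{v\in V}\partial/\partial v$. In characteristic 3 we have $\partial(v^3g)=v^3\,\partial g$, so $\partial$ is well defined on $R$. Since $\partial(u-v)=0$, the product rule gives $\partial P_G=0$. Therefore
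$$\partial^2(xyP_G)=2P_G,\qquad \partial^2(xyzP_G)=2(x+y+z)P_G.\qquad\square$$

For a linear form $\ell=\sum_v\alpha_vv$ over $\mathbb F_3$ and a coloring $\varphi$, write $\ell(\varphi)=\sum_v\alpha_v\varphi(v)$.

**Lemma 3.** *Let $\varphi$ be a coloring of a thin graph $G$, and let $\ell$ be a linear form. If $\ell(\varphi)\neq0$, then $\ell P_G\neq0$.*

*Proof.* Choose $G$ and $\varphi$ for which the statement fails, with $|V|$ minimum. Call a linear form $\ell$ *bad* if $\ell P_G=0$ and $\ell(\varphi)\ne0$. A bad form exists, so $P_G\neq1$ and $|V|\ge2$. Let $s_v$ denote the sum of $v$ and its neighbors.

**Claim.** *Let $\ell$ be bad, let $v$ have degree $d\le2$, and let $\alpha$ be the coefficient of $v$ in $\ell$. Then $\alpha\ne0$, $d=2$, the form $s_v$ is bad, and $\ell(\varphi)=\alpha s_v(\varphi)$.*

We read off coefficients using (2). If $\alpha=0$, the coefficient of $v^d$ in $\ell P_G$ is $\pm\ell P_{G-v}$, which is nonzero by minimality. So $\alpha\neq0$. If $d\le1$, the coefficient of $v^{d+1}$ in $\ell P_G$ is $\pm\alpha P_{G-v}$, which is nonzero by (3). So $v$ has exactly two neighbors $a,b$.

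Write $\ell=\alpha s_v+\ell'$, where $\ell'$ does not involve $v$. The product
$$s_v(v-a)(v-b)=(v+a+b)\bigl(v^2-(a+b)v+ab\bigr)$$
has no $v^2$ term. Hence the coefficient of $v^2$ in $\ell P_G$ is $\pm\ell'P_{G-v}$, and so $\ell'P_{G-v}=0$. This gives $\ell'(\varphi)=0$ by minimality, and $\ell'P_G=0$ by (2). Thus $\ell(\varphi)=\alpha s_v(\varphi)$ and $s_vP_G=0$, proving the claim.

Now take distinct vertices $v,w$ of degree at most 2. By the claim, both have degree 2, and $s_v$ and $s_w$ are bad. Apply the claim again, to the form $s_v$ and the vertex $w$. It shows that $w$ occurs in $s_v$, necessarily with coefficient 1. So $vw$ is an edge and
$$s_v(\varphi)=s_w(\varphi).$$
Three distinct colors sum to 0, whereas $s_v(\varphi)\ne0$. Hence both neighbors of $v$ have color $\varphi(w)$, and
$$s_v(\varphi)=\varphi(v)+2\varphi(w)=\varphi(v)-\varphi(w).$$
Likewise $s_w(\varphi)=\varphi(w)-\varphi(v)$. It follows that $\varphi(v)=\varphi(w)$, a contradiction. $\square$

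## 3. Proof of Theorem 1

**Lemma 4.** *Let $X$ be a triple in a 2-degenerate graph $G$. If one coloring uses one color on $X$ and another uses three, then some coloring uses exactly two.*

*Proof.* Call two colorings *close* if some color appears on exactly the same set of vertices, possibly empty, in both. A coloring with one color on $X$ is not close to a coloring with three. It therefore suffices to show that any two colorings of $G$ are joined by a sequence of colorings in which consecutive terms are close.

We use induction on $|V|$, the empty graph being trivial. Let $v$ have degree at most 2. Any two colorings of $G$ that agree on $G-v$ are close, since some color is given to $v$ by neither. So we need only extend each close pair of colorings of $G-v$ to a close pair of colorings of $G$.

Suppose the color $c$ appears on the same set in both colorings of $G-v$. If no neighbor of $v$ has color $c$, give $v$ color $c$ in both. Otherwise at most one neighbor of $v$ has a color other than $c$, so in each coloring we can give $v$ a color other than $c$. In either case the extensions are close. $\square$

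*Proof of Theorem 1.* Let $X=(x,y,z)$.

*1 implies 2.* This is the Alon–Tarsi theorem.

*2 implies 3.* Start with all lists equal to $\mathbb F_3$. Deleting 0 from the lists of $x,y,z$ yields a coloring with at most two colors on $X$. Deleting instead $0,1,2$ from the lists of $x,y,z$, respectively, yields a coloring with at least two.

*3 implies 4.* This is Lemma 4.

*4 implies 1.* Let $\varphi$ give $x,y,z$ the colors $c,c,c'$ in some order, where $c\ne c'$. Their sum is $c'-c\ne0$. Lemma 3 gives $(x+y+z)P_G\ne0$, and Lemma 2 gives $xyzP_G\neq0$. Now apply (1). $\square$

## 4. Theorems A, B and C

It remains to match the hypotheses of these theorems with those of Theorem 1.

**Lemma 5.** *If $G$ is $K_4$-minor-free or has maximum average degree less than $14/5$, then $G$ is thin.*

*Proof.* Suppose $G$ is not thin. Then it has a subgraph $H$ with at least two vertices, and a vertex $r$ of $H$, such that all other vertices have degree at least 3 in $H$. We show that both hypotheses fail.

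If $r$ is isolated in $H$, delete it. Otherwise glue three copies of $H$ together at $r$. The resulting graph has minimum degree at least 3, so it contains a subdivision of $K_4$ by Dirac's theorem. This subdivision is 2-connected and hence lies in one copy of $H$. Thus $G$ has a $K_4$ minor.

Next, let $H'=H$ if $d_H(r)\ge2$, and $H'=H-r$ otherwise. If $H'$ has $k$ vertices, its degree sum is at least $3k-1$. For $k\ge5$ its average degree is at least $14/5$. For $k\le4$ the bound forces $H'=K_4$, which has average degree 3. $\square$

**Lemma 6.** *A triple in a $K_4$-minor-free graph $G$ is monochromatic in every coloring if and only if it is connected by a chain of diamonds.*

*Proof.* Call the vertices and edges of $G$ its *elements*, and view them as sets of size 1 and 2. Given a coloring, assign to each edge the color missing from its ends. Let $\sim$ be the equivalence relation on elements generated by
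$$v\sim ab\quad\text{whenever $v,a,b$ form a triangle.}$$
Equivalent elements have the same color in every coloring. A triple is connected by a chain of diamonds exactly when its vertices are equivalent. So it suffices to prove that *two elements $p,q$ that have the same color in every coloring are equivalent.*

We use induction on $|V|$. We may assume $p\ne q$, so $|V|\ge2$ and $|p\cap q|\le1$. As $G$ is thin, some vertex $v$ of degree at most 2 lies in at most one of $p,q$. We may assume that it lies in neither, for the following reasons.

* Suppose $v$ is in a triangle $vab$. The elements containing $v$ are $v$, $va$ and $vb$. They can be replaced by the equivalent elements $ab$, $b$ and $a$, respectively.
* Suppose $v$ is in no triangle. Contracting all edges at $v$ gives a $K_4$-minor-free graph, which has a coloring. As $N(v)$ is independent, this gives a coloring of $G-v$ that is constant on $N(v)$. It extends to $v$ in at least two ways. Switching between two extensions changes the colors of precisely the elements containing $v$. So $v$ cannot lie in exactly one of $p,q$.

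Now $p,q$ are elements of $G-v$. Every coloring of $G-v$ extends to $G$, and therefore gives $p$ and $q$ the same color. By induction they are equivalent in $G-v$, and hence in $G$. $\square$

*Proof of Theorems A, B and C.* In each case $G$ is thin by Lemma 5, so Theorem 1 applies. This proves Theorem C.

By Lemma 6, a triple in a $K_4$-minor-free graph is feasible if and only if it is non-blocked. This proves Theorem A.

The triple $(x,y,y)$ never receives three colors, so it is feasible exactly when $x,y$ are not connected by a chain of diamonds. This proves the second assertion of Theorem B. For the first, (3) and Lemma 2 give $xyP_G\neq0$, and (1) applies. $\square$

Since Theorem 1 and Lemma 6 are equivalences, we also recover the characterizations of list and AT extendability in [2, Corollaries 1.6 and 1.9].

## 5. The scope of Theorem 1

Theorem 1 covers graphs that Theorems A–C do not. For example, a 2-connected cubic graph $C$ with one edge deleted is thin. Indeed, let $H\subseteq C$ have at least two vertices, all of degree 3 in $H$ except possibly $r$. Since $C-r$ is connected, $H$ must be all of $C$. In particular, Theorem 1 applies to the Petersen graph minus an edge, which has a $K_4$ minor and average degree $14/5$.

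On the other hand, "thin" cannot be weakened to "2-degenerate" (compare the sharpness example in [2]). Take $K_4$ on $\{a,b,y,z\}$ and subdivide $ab$ with a vertex $x$. Every coloring uses exactly two colors on $(x,y,z)$. However, the graph cannot be colored from the lists
$$L(y)=L(z)=\{1,2\},\quad L(a)=\{1,2,3\},\quad L(b)=\{1,2,4\},\quad L(x)=\{3,4\}.$$
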